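\documentclass[12pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dm}{\,\mathrm{d}m}
\newcommand{\bfh}{\mathbf{h}}
\newcommand{\bfn}{\mathbf{n}}
\newcommand{\bfu}{\mathbf{u}}
\newcommand{\bfx}{\mathbf{x}}
\newcommand{\bfy}{\mathbf{y}}
\newcommand{\bfP}{\mathbf{P}}
\newcommand{\bfalpha}{\boldsymbol{\alpha}}
\newcommand{\bfbeta}{\boldsymbol{\beta}}
\newcommand{\bflambda}{\boldsymbol{\lambda}}
\newcommand{\bftheta}{\boldsymbol{\theta}}
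\newcommand{\bfxi}{\boldsymbol{\xi}}
\newcommand{\calN}{\mathcal{N}}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title{Additive equations in dense variables via a least counterexample}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Henriot's theorem that a translation-invariant system
$\sum_{i=1}^s \lambda_i \bfP(\bfn_i) = 0$, subject to counting and restriction
hypotheses, has a non-trivial solution in every subset of $[N]^d$ of density
at least $2(\log N)^{-c}$.
In place of an energy increment iteration, we bound the ordered Fourier
coefficients of a least counterexample.
This requires a restriction estimate for bounded weights only,
which weakens the hypotheses of the theorem.
The only result quoted in the proof is Weyl's inequality.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

This note concerns the size of subsets of $[N]^d$ in which a system of
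diophantine equations has only trivial solutions.
Let $\bfP = (P_1,\dots,P_r)$ consist of homogeneous polynomials in
$\Z[x_1,\dots,x_d]$ of degrees $k_1,\dots,k_r \geq 1$.
Its degree is $k = \max_j k_j$ and its weight is $K = \sum_j k_j$.
Given $s \geq 3$ nonzero integers $\lambda_1,\dots,\lambda_s$ with sum zero,
we consider the system
\begin{align}
\label{eq:Syst}
	\lambda_1 \bfP(\bfx_1) + \dotsb + \lambda_s \bfP(\bfx_s) = 0
	\qquad (\bfx_1,\dots,\bfx_s \in \Z^d).
\end{align}
We assume throughout that it is translation-invariant, meaning that its
solutions are preserved when the same vector of $\Z^d$ is added to every $\bfx_i$.
The solutions regarded as trivial are those in a given set $Z \subset (\Q^d)^s$,
which we assume invariant under the maps $(\bfx_i) \mapsto (\bfu + \gamma \bfx_i)$
with $\bfu \in \Q^d$ and $\gamma \in \Q \smallsetminus \{0\}$.
Let $\calN(N)$ be the number of solutions of~\eqref{eq:Syst} with all
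$\bfx_i \in [N]^d$, and let $\calN_Z(N)$ be the number of these that lie in $Z$.

The model case is the equation $x_1 + x_3 = 2x_2$, for which
Roth's doubly logarithmic density bound~\cite{Roth} was made logarithmic by
Heath-Brown~\cite{HB} and Szemer\'edi~\cite{Sz}.
Roth's method was carried over to nonlinear systems by Smith~\cite{Smith},
Keil~\cite{Keil}, and Parsell, Prendiville and Wooley~\cite{PPW}, among others.
Henriot obtained logarithmic bounds, first for $\bfP = (x,x^2)$ in~\cite{H1}
and then in general in~\cite{H2}.
His main result~\cite[Theorem~1.3]{H2} is stated in terms of the sums
\begin{align*}
	F_a(\bfalpha) = \sum_{\bfn \in [N]^d} a(\bfn) e(\bfalpha \cdot \bfP(\bfn))
	\qquad (\bfalpha \in \T^r).
\end{align*}
In the two theorems below, the assumed estimates are uniform in $N$ and in
$a : [N]^d \to \C$, with exponents and implicit constants that may depend on
$\bfP$ and $\bflambda$.

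\begin{theorem}[Henriot]
\label{thm:Main}
Assume that, for some $\omega > 0$,
\begin{align}
\label{eq:Count}
	\calN(N) \gtrsim N^{ds-K},
	\qquad
	\calN_Z(N) \lesssim N^{ds-K-\omega}.
\end{align}
Assume further that, for some $0 < s'' < s' < s$ and $\theta > 0$,
and for every $\eps > 0$,
\begin{align}
	\label{eq:RestrEps}
	\int_{\T^r} |F_a|^{s''} \dm
	&\lesssim_\eps N^{ds''-K+\eps} \|a\|_\infty^{s''}, \\
	\label{eq:RestrTrunc}
	\int_{|F_a| \geq N^{d/2-\theta}\|a\|_2} |F_a|^{s'} \dm
	&\lesssim N^{ds'/2-K} \|a\|_2^{s'}.
\end{align}
Then there is $c = c(\bfP,\bflambda) > 0$ such that, whenever $N \geq 2$ and
$A \subset [N]^d$ has density at least $2(\log N)^{-c}$,
the system~\eqref{eq:Syst} has a solution in $A^s \smallsetminus Z$.
\end{theorem}

Our aim is a simpler proof of this theorem.
The argument gives the following stronger statement,
from which Theorem~\ref{thm:Main} follows in a few lines.

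\begin{theorem}[Bounded weights suffice]
\label{thm:Bounded}
The conclusion of Theorem~\ref{thm:Main} holds if we assume~\eqref{eq:Count}
and, for some $0 < p < s$,
\begin{align}
\label{eq:Restr}
	\int_{\T^r} |F_a|^p \dm \lesssim N^{dp-K} \|a\|_\infty^p.
\end{align}
\end{theorem}

The estimate~\eqref{eq:Restr} is the one used in Roth's method, and the
arguments of~\cite{H1,H2} ask for more.
When $p$ is an even integer, it follows by orthogonality from the case $a \equiv 1$.
For example, if $\bfP = (x,\dots,x^k)$ with $k \geq 3$, that case is known for
$p = 2K+2$ from the work of Bourgain, Demeter and Guth~\cite{BDG} and the circle method.
Combined with the verification of~\eqref{eq:Count} in~\cite[Section~5]{H2},
this extends~\cite[Theorem~1.4]{H2} from $s \geq 2K+5$ to $s \geq 2K+3$,
with no need for a truncated restriction estimate.

We now describe the proof.
Take a counterexample $A$ with $N$ least, and let $f$ be its indicator function,
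normalized to have mean one.
Any $R$ polynomial phases are nearly constant on the pieces of a partition
of $[N]^d$ into boxes of width about $N^{1/(2R)^C}$.
By minimality, the averages of $f$ on these boxes are $O(R^{Cc})$.
Applying~\eqref{eq:Restr} to the averaged function shows that the $R$-th largest
Fourier coefficient of $f-1$ is $O(R^{Cc-1/p})$, and the case $R=1$ of the
construction shows that every coefficient is $O(c)$.
For small $c$ the coefficients are therefore small in $\ell^s$,
so $A$ has about the expected number of solutions, a contradiction.

The closest earlier argument is that of~\cite{H1,H2}.
From it we keep the Fourier expression for the number of solutions,
the linearization of phases by induction on the degree
(which builds on Green and Tao~\cite{GT1}), and the
Heath-Brown--Szemer\'edi idea of averaging so as to preserve the largest coefficients.
We dispense with the energy pigeonholing lemma, the mixed-norm restriction
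estimates and the bootstrap between them, the $L^2$ density increment,
and the iteration.
Our partitions are exact and exist for all $N$ and $R$, so there is also no
exceptional set and no range of $R$ to keep track of.
The use of extremal sets goes back to Roth~\cite{Roth}, and the quantity
$\delta (\log N)^c$ already governs the iteration in~\cite[Section~4]{H1}.
A least counterexample is used in a similar way by Lott, Magyar and
Ponagandla~\cite{LMP} for similar copies of a simplex.
There the loss at smaller scales is absorbed by decay on the major arcs,
whereas here it is absorbed by the factor $R^{-1/p}$.

The linearization rests on a recurrence theorem of Schmidt~\cite{Schmidt},
made uniform in the dimension by Green and Tao~\cite{GT1} and by
Lyall and Magyar~\cite{LM} using theta functions and a descent on lattices.
Croot, Lyall and Rice~\cite{CLR} gave a combinatorial proof of a weaker bound.
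The theorem is quoted in~\cite{H2}.
In Section~\ref{sec:rec} we prove it in about a page
from Weyl's inequality and Cramer's rule.

We end with the limits of the method.
As in~\cite{H2}, the exponent $c$ depends on $\bflambda$, and we do not
count the solutions in a general dense set; for that question see
Chow, Prendiville and Vazquez~\cite{CPV}.
When $d=1$, any bound in Szemer\'edi's theorem applies to the present
problem (see~\cite[Section~1]{H1}), so the quasipolynomial bounds announced
in~\cite{OAI} would give a better density in that case.
That route places the whole difficulty in a much deeper theorem, and we do not use it.

\section{Notation}
\label{sec:notat}

We put $[N] = \{1,\dots,N\}$ and $e(x) = e^{2\pi i x}$, and $\|x\|$ is the
distance from $x \in \R$ to the nearest integer.
The torus $\T^r$ carries its Haar probability measure.
Averages over finite sets are written with $\E$, while norms $\|\cdot\|_p$
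of functions on finite sets are taken with counting measure.

A \emph{box} is a set $\bfu + q([L_1] \times \dotsb \times [L_d])$, where
$\bfu \in \Z^d$ and $q,L_1,\dots,L_d$ are positive integers.
Its \emph{width} is $\min_i L_i$.
A real function $\phi$ \emph{varies by at most} $\eps$ on a set $Q$ if
$\|\phi(\bfx) - \phi(\bfy)\| \leq \eps$ for all $\bfx,\bfy \in Q$.

\section{Additive equations in dense variables}
\label{sec:add}

Here we prove Theorem~\ref{thm:Bounded} and deduce Theorem~\ref{thm:Main}.
We assume~\eqref{eq:Count} and~\eqref{eq:Restr}.
Since $|F_a| \leq N^d \|a\|_\infty$, the estimate~\eqref{eq:Restr} persists when
$p$ is increased, so we may suppose that $1 \leq p < s$.
Implicit constants may depend on $\bfP$, $\bflambda$ and the constants
in the hypotheses, but never on the exponent $c$ chosen below.

We begin by passing to a finite set of frequencies.
Let $M_j = D N^{k_j}$, where the integer $D = D(\bfP,\bflambda)$ is so large that
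\begin{align}
\label{eq:D}
	\sum_{j=1}^r \frac{|P_j(\bfn)|}{M_j}
	< \frac{1}{|\lambda_1| + \dotsb + |\lambda_s|} \leq \frac13
	\qquad (\bfn \in [N]^d).
\end{align}
The subgroup $\Gamma = \prod_j (M_j^{-1}\Z/\Z)$ of $\T^r$ has order $D^r N^K$.
For $f : [N]^d \to \C$ and $\bfxi \in \Gamma$, set
\begin{align*}
	H_f(\bfxi) = N^{-d} F_f(\bfxi),
	\qquad
	T(f) = \sum_{\bfxi \in \Gamma} H_f(\lambda_1 \bfxi) \dotsm H_f(\lambda_s \bfxi).
\end{align*}
By~\eqref{eq:D}, a sum $\sum_i \lambda_i P_j(\bfn_i)$ with $\bfn_i \in [N]^d$
is divisible by $M_j$ only if it vanishes. Orthogonality therefore gives
\begin{align}
\label{eq:T}
	T(f) = D^r N^{K-ds} \sum f(\bfn_1) \dotsm f(\bfn_s),
\end{align}
where the sum runs over the solutions of~\eqref{eq:Syst} in $[N]^d$.

The restriction estimate transfers to $\Gamma$ by a device familiar
from the large sieve, and it then controls $T$ in the usual way.

\begin{lemma}
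\label{thm:Fourier}
For every $f : [N]^d \to \C$ we have
\begin{align}
\label{eq:HBound}
	\|H_f\|_p \lesssim \|f\|_\infty.
\end{align}
If moreover $\|H_{f-1}\|_s \leq 1$, then $|T(f) - T(1)| \lesssim \|H_{f-1}\|_s$.
\end{lemma}

\begin{proof}
The translates by $\Gamma$ of $U = \prod_j [-\frac{1}{2M_j},\frac{1}{2M_j})$ tile $\T^r$.
Let $w(\bfn)$ be the mean of $e(\bfbeta \cdot \bfP(\bfn))$ over $\bfbeta \in U$.
By~\eqref{eq:D} we have $|\bfbeta \cdot \bfP(\bfn)| \leq 1/6$ there,
so $\re w(\bfn) \geq 1/2$.
Now $F_f(\bfxi)$ is the mean of $F_{f/w}$ over $\bfxi + U$.
By Jensen's inequality and~\eqref{eq:Restr},
\begin{align*}
	\sum_{\bfxi \in \Gamma} |F_f(\bfxi)|^p
	\leq |\Gamma| \int_{\T^r} |F_{f/w}|^p \dm
	\lesssim N^{dp} \|f\|_\infty^p,
\end{align*}
which is~\eqref{eq:HBound}.

For the second assertion, expand $H_f = H_1 + H_{f-1}$ in the definition of $T(f)$.
Multiplication by $\lambda_i$ is at most $|\lambda_i|^r$-to-one on $\Gamma$,
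so H\"older's inequality gives
$|T(f) - T(1)| \lesssim \sum_{\ell=1}^s \|H_{f-1}\|_s^\ell \|H_1\|_s^{s-\ell}$.
Finally $\|H_1\|_s \leq \|H_1\|_p \lesssim 1$ by~\eqref{eq:HBound}.
\end{proof}

To make many phases nearly constant at once we use Schmidt's recurrence theorem,
whose proof is given in Section~\ref{sec:rec}.

\begin{proposition}[Simultaneous recurrence]
\label{thm:Rec}
For every $k \geq 1$ there is $C = C(k)$ with the following property.
Given integers $m \geq 1$, $L \geq 2$ and reals $\theta_1,\dots,\theta_m$,
some integer $1 \leq q \leq (mL)^{Cm^2}$ satisfies
$\|q^k \theta_i\| \leq 1/L$ for all $i \in [m]$.
\end{proposition}

The next statement is a variant of~\cite[Proposition~3.8]{H2}.
Allowing boxes with unequal sides makes the partition exact.
The trivial case $L=1$ is included so that the result can be applied
to any number of phases.

\begin{proposition}[Linearization]
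\label{thm:Lin}
For all $k \geq 0$ and $d \geq 1$ there is an integer $C_0 = C_0(k,d) \geq 0$
with the following property.
Let $R,L \geq 1$ be integers and let $\phi_1,\dots,\phi_R \in \R[x_1,\dots,x_d]$
have degree at most $k$.
Then every box of width at least $L^{(2R)^{C_0}}$ can be partitioned into boxes
of width at least $L$, on each of which every $\phi_i$ varies by at most $k/(RL)$.
\end{proposition}

\begin{proof}
If $L=1$ we partition into points, so let $L \geq 2$.
We argue by induction on $k$, the case $k=0$ being trivial with $C_0 = 0$.
Let $k \geq 1$. After an affine change of variables, the box is
$[N_1] \times \dotsb \times [N_d]$. Put
\begin{align*}
	W = L^{(2R)^{C_0(k-1,d)}},
	\qquad
	L' = 2RL(2dW)^k.
\end{align*}
Let $\phi_i^*$ be the homogeneous part of degree $k$ of $\phi_i$.
These forms have $m \leq d^k R$ coefficients in all.
Proposition~\ref{thm:Rec} gives $1 \leq q \leq (mL')^{Cm^2}$ such that
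$\|q^k \theta\| \leq 1/L'$ for each such coefficient $\theta$.
As $L \geq 2$, the ratio $\log(qW)/\log L$ is bounded by a polynomial in $R$
depending only on $k$ and $d$.
We may thus choose $C_0(k,d)$ so that $qW \leq L^{(2R)^{C_0(k,d)}}$,
and then $N_j \geq qW$ for all $j$.

Each residue class modulo $q$ in $[N_j]$ has at least $W$ elements, so it can be
cut into progressions of step $q$ with lengths in $[W,2W)$.
Taking products, we partition the box into sets $\bfu + qQ$, where
$Q = [W_1] \times \dotsb \times [W_d]$ and $W \leq W_j < 2W$.
For each of them write
\begin{align*}
	\phi_i(\bfu + q\bfx) = q^k \phi_i^*(\bfx) + \psi_i(\bfx),
	\qquad \deg \psi_i \leq k-1.
\end{align*}
For $\bfx \in Q$ we have $\|q^k \phi_i^*(\bfx)\| \leq d^k (2W)^k/L' = 1/(2RL)$,
so the first term varies by at most $1/(RL)$ on $Q$.
By induction, $Q$ splits into boxes of width at least $L$ on which every $\psi_i$
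varies by at most $(k-1)/(RL)$.
Their images under $\bfx \mapsto \bfu + q\bfx$ form the required partition.
\end{proof}

We turn to the extremal problem.
Call a set $A \subset \Z^d$ \emph{free} if every solution of~\eqref{eq:Syst}
in $A^s$ lies in $Z$, and let $\delta(N)$ be the largest density
of a free subset of $[N]^d$.
If $A$ is free, then so is $\{\bfx \in [L]^d : \bfu + q\bfx \in A\}$,
by the homogeneity of $\bfP$ and the invariance of~\eqref{eq:Syst} and $Z$. Hence
\begin{align}
\label{eq:Cube}
	|A \cap (\bfu + q[L]^d)| \leq \delta(L) L^d
	\qquad (\bfu \in \Z^d,\ q,L \geq 1).
\end{align}
Our goal is to show that, for $c > 0$ small enough and all $N \geq 1$,
\begin{align}
\label{eq:Goal}
	\delta(N) < 2 (\log(N+1))^{-c}.
\end{align}
Since $\delta(N) \leq 1$, any $N$ for which this fails satisfies
\begin{align}
\label{eq:NLarge}
	\log(N+1) \geq 2^{1/c}.
\end{align}
The following proposition is the main step. We fix $t = (p+s)/2$.

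\begin{proposition}[A least counterexample is uniform]
\label{thm:Unif}
Let $c \in (0,1]$ be sufficiently small, and suppose that $N$ is the least
positive integer for which~\eqref{eq:Goal} fails.
Let $A \subset [N]^d$ be free of density $\delta(N)$, and put $f = 1_A/\delta(N)$. Then
\begin{align*}
	\|H_{f-1}\|_s \lesssim c^{1-t/s}.
\end{align*}
\end{proposition}

\begin{proof}
List the elements $\bfxi_1,\bfxi_2,\dots$ of $\Gamma$ so that
$\eta_i = |H_{f-1}(\bfxi_i)|$ is non-increasing, and write $\phi_i = \bfxi_i \cdot \bfP$,
using any representative of $\bfxi_i$ in $\R^r$.
Fix $1 \leq R \leq |\Gamma|$ and put
\begin{align*}
	b = 2(2R)^{C_0},
	\qquad
	L = \lfloor N^{1/b} \rfloor.
\end{align*}
Proposition~\ref{thm:Lin}, with $L^2$ in place of $L$, partitions $[N]^d$ into boxes
$Q$ of width at least $L^2$ on which $\phi_1,\dots,\phi_R$ vary by at most $k/(RL^2)$.
Let $g$ be the function equal to $\E_Q f$ on each $Q$.
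Since $f$ is non-negative with mean one, for $i \leq R$ we have
\begin{align}
\label{eq:Approx}
	|H_f(\bfxi_i) - H_g(\bfxi_i)|
	= \frac{1}{N^d} \bigg| \sum_Q \sum_{\bfx \in Q} f(\bfx)\,
	\E_{\bfy \in Q} \big( e(\phi_i(\bfx)) - e(\phi_i(\bfy)) \big) \bigg|
	\leq \frac{2\pi k}{RL^2}.
\end{align}

Next we bound $g$.
We have $N \geq 2$ by~\eqref{eq:NLarge}, so $1 \leq L < N$.
Also $N+1 \leq (L+1)^b$. The minimality of $N$ therefore gives
\begin{align*}
	\delta(L) < 2(\log(L+1))^{-c} \leq 2b^c (\log(N+1))^{-c} \leq b^c \delta(N).
\end{align*}
A box $Q$ with side lengths $L_j \geq L^2$ is covered by
$\prod_j \lceil L_j/L \rceil \leq (1+1/L)^d |Q|/L^d$ sets of the form $\bfu + q[L]^d$.
By~\eqref{eq:Cube}, it follows that
\begin{align}
\label{eq:gBound}
	0 \leq g \leq (1+1/L)^d\, b^c.
\end{align}

We draw two conclusions.
First, \eqref{eq:Approx}, \eqref{eq:HBound} and~\eqref{eq:gBound} show that
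\begin{align*}
	R^{1/p} \eta_R
	\leq \Big( \sum_{i \leq R} \eta_i^p \Big)^{1/p}
	\leq \|H_{g-1}\|_p + 2\pi k
	\lesssim R^{C_0 c}.
\end{align*}
This holds for every $R$.
Fix $c_0 > 0$ with $t(1/p - C_0 c_0) > 1$, which is possible as $t > p$.
For $c \leq c_0$ we obtain
$\sum_R \eta_R^t \lesssim \sum_R R^{-t(1/p - C_0 c_0)} \lesssim 1$.

Secondly, take $R=1$.
Then $b$ is a constant, and~\eqref{eq:NLarge} ensures that $L \geq 1/c$ when $c$ is small.
So $g \leq 1 + O(c)$ by~\eqref{eq:gBound}.
As $g$ has mean one, $\E|g-1| = 2\,\E \max(g-1,0) \lesssim c$, and~\eqref{eq:Approx} gives
\begin{align*}
	\eta_1 \leq \E|g-1| + 2\pi k/L^2 \lesssim c.
\end{align*}
Together these bounds yield
$\|H_{f-1}\|_s^s \leq \eta_1^{s-t} \sum_R \eta_R^t \lesssim c^{s-t}$.
\end{proof}

It remains to compare the number of solutions in $A$ with that in $[N]^d$.

\begin{proof}[Proof of Theorem~\ref{thm:Bounded}]
Suppose that~\eqref{eq:Goal} fails for a small $c$, and take $N$, $A$, $f$
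as in Proposition~\ref{thm:Unif}.
Since $A$ is free, \eqref{eq:T} and~\eqref{eq:Count} give
\begin{align*}
	T(1) \gtrsim 1,
	\qquad
	T(f) \lesssim \delta(N)^{-s} N^{-\omega} \leq (\log(N+1))^s N^{-\omega}.
\end{align*}
By Lemma~\ref{thm:Fourier} and Proposition~\ref{thm:Unif}, we deduce that
\begin{align*}
	1 \lesssim c^{1-t/s} + (\log(N+1))^s N^{-\omega}.
\end{align*}
In view of~\eqref{eq:NLarge}, this is impossible once $c$ is small enough
in terms of $\bfP$ and $\bflambda$.
For such $c$ the bound~\eqref{eq:Goal} holds for all $N$, so for $N \geq 2$
no subset of $[N]^d$ of density at least $2(\log N)^{-c}$ is free.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Main}]
We check~\eqref{eq:Restr} with $p = s'$, splitting the integral as
in~\cite[Lemma~3.3]{H2}.
Let $\|a\|_\infty = 1$, so that $\|a\|_2 \leq N^{d/2}$.
The region of integration in~\eqref{eq:RestrTrunc} contributes $O(N^{ds'-K})$.
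Outside it we have $|F_a| \leq N^{d-\theta}$.
By~\eqref{eq:RestrEps} with $\eps = \theta(s'-s'')$, the remaining contribution is at most
\begin{align*}
	N^{(d-\theta)(s'-s'')} \int_{\T^r} |F_a|^{s''} \dm \lesssim N^{ds'-K}.
\end{align*}
Theorem~\ref{thm:Bounded} now applies.
\end{proof}

\section{On simultaneous recurrence}
\label{sec:rec}

This section proves Proposition~\ref{thm:Rec}, independently of the rest of the note.
We use Weyl's inequality in the following standard form;
see~\cite[Lemma~4.4]{GT2} or~\cite[Lemma~B.7]{LM}.\footnote{
It is sometimes stated under the condition $X \geq Y^{C_1}$.
For smaller $X$ the conclusion holds with $v=1$ after replacing $C_1$ by $kC_1$.}

\begin{lemma}[Weyl]
\label{thm:Weyl}
For every $k \geq 1$ there is an integer $C_1 = C_1(k) \geq 1$ with the following property.
If $\alpha \in \R$ and the integers $X \geq 1$, $Y \geq 3$ satisfy
$|\E_{n \in [X]} e(\alpha n^k)| \geq 1/Y$, then
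$\|v\alpha\| \leq Y^{C_1} X^{-k}$ for some integer $1 \leq v \leq Y^{C_1}$.
\end{lemma}

As in Schmidt's method~\cite{Schmidt,GT1,LM}, a large Weyl sum yields an approximate
linear relation between the $\theta_i$, and a kernel with non-negative Fourier
coefficients detects recurrence.
We avoid the descent to lattices of lower rank by keeping the set of frequencies fixed
and taking a maximal space of relations.
Denominators are cleared by Cramer's rule, as is common in
quantitative equidistribution theory (see for instance~\cite{Leng}).

\begin{proof}[Proof of Proposition~\ref{thm:Rec}]
Write $\bftheta = (\theta_1,\dots,\theta_m)$ and put
\begin{align*}
	M = m^2 L^4,
	\qquad
	\Omega = \{-M,\dots,M\}^m,
	\qquad
	B = |\Omega|^{2C_1},
	\qquad
	X_j = B^{3(m-j)}
\end{align*}
for $0 \leq j \leq m$.
Note that $B \geq \max\big( 4, (2|\Omega|)^{C_1}, (mM)^m \big)$.

Consider the pairs $(q,V)$ in which $V \subset \Q^m$ is a subspace spanned by
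elements of $\Omega$, of dimension $j$ say, and $q$ is an integer with
\begin{align}
\label{eq:Pair}
	1 \leq q \leq B^{2j},
	\qquad
	\|q^k\, \bfh \cdot \bftheta\| \leq \tfrac14 X_j^{-k}
	\quad (\bfh \in \Omega \cap V).
\end{align}
One such pair is $(1,\{0\})$. Choose a pair with $j$ maximal, and set
\begin{align*}
	S(\bfh) = \E_{n \in [X_j]}\, e\big( (qn)^k\, \bfh \cdot \bftheta \big).
\end{align*}
By~\eqref{eq:Pair} we have $\re S(\bfh) \geq 0$ for $\bfh \in \Omega \cap V$.
We claim that
\begin{align}
\label{eq:Minor}
	|S(\bfh)| < \frac{1}{2|\Omega|}
	\qquad (\bfh \in \Omega \smallsetminus V).
\end{align}

Suppose that this fails at some $\bfh_0$, so that $j < m$.
Let $\bfh_1,\dots,\bfh_j \in \Omega$ be a basis of $V$, and let $V' = V + \Q\bfh_0$.
There is an integer $1 \leq v \leq B$ such that
\begin{align*}
	\|v q^k\, \bfh_i \cdot \bftheta\| \leq B X_j^{-k}
	\qquad (0 \leq i \leq j).
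\end{align*}
Indeed, Lemma~\ref{thm:Weyl} provides such a $v$ for $i=0$,
and the other cases follow from~\eqref{eq:Pair}.
Let $\Delta$ be the absolute value of a nonzero minor of order $j+1$
of the matrix with columns $\bfh_0,\dots,\bfh_j$.
By Cramer's rule, each $\bfh \in \Omega \cap V'$ satisfies
$\Delta \bfh = \sum_i a_i \bfh_i$, where each $a_i$ is, up to sign, a determinant
of order $j+1$ with integer entries in $[-M,M]$.
Hence $\Delta$ and $\sum_i |a_i|$ are at most $m \cdot m!\, M^m \leq (mM)^m \leq B$.
The integer $q' = \Delta v q$ is then at most $B^{2(j+1)}$, and
\begin{align*}
	\|(q')^k\, \bfh \cdot \bftheta\|
	\leq (\Delta v)^{k-1} \sum_{i=0}^j |a_i|\, \|v q^k\, \bfh_i \cdot \bftheta\|
	\leq B^{2k} X_j^{-k}
	\leq \tfrac14 X_{j+1}^{-k}.
\end{align*}
The pair $(q',V')$ contradicts the maximality of $j$, and~\eqref{eq:Minor} follows.

Now consider the kernel
\begin{align*}
	\Psi(\bfx) = \prod_{i=1}^m \cos^{2M}(\pi x_i)
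	= \sum_{\bfh \in \Omega} \gamma_{\bfh}\, e(\bfh \cdot \bfx).
\end{align*}
By the binomial theorem, the $\gamma_{\bfh}$ are positive with sum one,
and $\gamma_0$ is the largest, so that $\gamma_0 \geq 1/|\Omega|$.
Since $S(0) = 1$, our bounds on $S$ give
\begin{align*}
	\E_{n \in [X_j]} \Psi\big( (qn)^k \bftheta \big)
	= \sum_{\bfh \in \Omega} \gamma_{\bfh} \re S(\bfh)
	\geq \frac{1}{2|\Omega|}
	\geq (2M+1)^{-2m}
	\geq e^{-4m\sqrt{M}}.
\end{align*}
Choose $n \in [X_j]$ such that $\bfx = (qn)^k \bftheta$ has
$\Psi(\bfx) \geq e^{-4m\sqrt{M}}$.
From $\cos^2(\pi x) \leq 1 - 4\|x\|^2$ we get
$\Psi(\bfx) \leq e^{-4M\|x_i\|^2}$ for each $i$, and thus
$\|x_i\|^2 \leq m/\sqrt{M} = L^{-2}$.
As $qn \leq B^{3m} \leq (mL)^{36 C_1 m^2}$,
the integer $qn$ has the required properties.
\end{proof}

\end{document}
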